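\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\RPsi}{\mathrm R\Psi}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sat}{\mathrm{Sat}}

\title{Nearby cycles for local models and Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The local models of Rapoport and Zink \cite{RZ} are projective schemes, defined by linear algebra, which have the same singularities as certain Shimura varieties with Iwahori level at $p$. The semi-simple local zeta function of such a variety is computed by a weighted count of the points of its reduction. The weights are the semi-simple traces of Frobenius on nearby cycles, and they can be read off from the local model \cite{Rapoport}.

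The special fibre of the local model attached to a group $G$ and a minuscule coweight $\mu$ lies in the affine flag variety of $G$. The weights therefore define an element of the Iwahori-Hecke algebra $\cH$ of $G(\mathbb F_q(\!(t)\!))$. Kottwitz predicted that
$$\Tr^{ss}(\mathrm{Fr}_q,\RPsi(\Ql))=q^{\langle\rho,\mu\rangle}z_\mu ,$$
where $z_\mu$ is Bernstein's central function.

Haines \cite{Haines} settled the Drinfeld case by computation. Gaitsgory \cite{Gaitsgory}, following an idea of Beilinson, treated split groups in equal characteristic. Haines and Ng\^o \cite{HN} placed the local models of $\mathrm{GL}(d)$ and $\mathrm{GSp}(2d)$ in a family of schemes $M=M_{n_\pm}$, whose generic fibres exhaust the affine Grassmannian. They proved the following statement over every non-Archimedean local field.

\medskip
\noindent{\bf Main Theorem} (Haines-Ng\^o). {\em Let $\lambda$ be a dominant coweight of $G=\mathrm{GL}(d)$ or $\mathrm{GSp}(2d)$, and let $\cA_{\lambda,\eta}$ be the intersection complex of the corresponding Schubert variety in the generic fibre of $M$. Then}
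$$\Tr^{ss}(\mathrm{Fr}_q,\RPsi^M(\cA_{\lambda,\eta}))
=(-1)^{2\langle\rho,\lambda\rangle}\sum_{\lambda'\le\lambda}m_\lambda(\lambda')\,z_{\lambda'}.$$

The theorem has since been extended by Rostami \cite{Rostami}, Pappas and Zhu \cite{PZ}, Haines and Richarz \cite{HR1,HR2}, and Ansch\"utz, Gleason, Louren\c co and Richarz \cite{AGLR}. In each case one must know that the left-hand side is central in $\cH$. All the general proofs known to us obtain this by Gaitsgory's method. One spreads convolution out over the base, shows that it commutes with nearby cycles, and exchanges the two factors on the generic fibre. The constant term method of \cite{HR1} also takes centrality as an input.

In this article we prove the Main Theorem without convolving any sheaves. Let $\tau_\lambda$ be the trace function, and let $\varepsilon_P\in\cH$ be the idempotent of a standard parahoric subgroup $P$. Up to a scalar, $\tau_\lambda*\varepsilon_P$ is the trace function of the local model of level $P$. It is therefore left $P$-invariant:
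$$\tau_\lambda*\varepsilon_P=\varepsilon_P*\tau_\lambda*\varepsilon_P .$$
The map $g\mapsto g^{-1}$ reverses products, and we show that it permutes the functions $\tau_\lambda$. So the mirror identity holds too, and $\tau_\lambda$ commutes with $\varepsilon_P$. These idempotents generate $\cH$ together with the elements of length zero, and conjugation by the latter comes from automorphisms of $M$.

This proof of centrality uses only the compatibility of nearby cycles with smooth pull-back and proper push-forward. It replaces sections 6--8 of \cite{HN}: the auxiliary family of flag varieties, the two convolution diagrams, the descent of perverse sheaves and the K\"unneth formula for nearby cycles are no longer needed. To identify the central function we push it to the affine Grassmannian, as in \cite{Gaitsgory,HN}. There a count of dimensions replaces the Demazure resolutions. We use neither hyperbolic localization nor Wakimoto filtrations. The method yields the identity of functions which the theorem asserts, but not Gaitsgory's commutativity isomorphism of sheaves.

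Several ingredients have earlier sources. Deducing commutativity from an anti-involution is Gelfand's trick; a geometric form of it at spherical level is used in \cite{Zhu}. The behaviour of $\tau_\lambda$ under change of level is well known, see \cite[\S5.1]{HN} and \cite{PZ}. Lemma \ref{frames} is a variant of the normal form for lattice chains in \cite[Appendix to Ch.~3]{RZ}, and the diagram of section 7 is patterned on the local model diagram of that book. Arbitrary lifts of Frobenius are used in \cite[\S5.6]{GH} and \cite[\S8]{HR2}. A comparison of total cohomology similar to that of section 5 occurs in \cite{Richarz2}. What we have not found in the literature is the deduction of centrality from change of level and inversion.

\section{Local models of parahoric type}

\subsection{Definitions}

We fix a non-Archimedean local field $F$ of any characteristic, with valuation ring $\cO$, uniformizer $\varpi$ and residue field $k=\mathbb F_q$. The points of $S=\mathrm{Spec}\,\cO$ are written $\eta$ and $s$. We also fix a prime $\ell\nmid q$ and a square root of $q$ in $\Ql$, which defines half Tate twists.

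In the {\em linear case}, $G=\mathrm{GL}(d)$ and $m=d$. In the {\em symplectic case}, $G=\mathrm{GSp}(2d)$ and $m=2d$. There we put $j'=m+1-j$, and the alternating form is given by $\langle e_j,e_{j'}\rangle=1=-\langle e_{j'},e_j\rangle$ for $j\le d$, all other pairs of basis vectors being orthogonal. Let $T$ be the diagonal torus and $W$ the Weyl group. Dominance and the half sum of positive roots $\rho$ refer to the upper triangular Borel subgroup.

Put $u=t+\varpi$ and let $R$ be an $\cO$-algebra. Extend the standard basis of $R[t,t^{-1},u^{-1}]^m$ to a family $(e_j)_{j\in\Z}$ by the rule $e_{j+m}=u^{-1}e_j$, and set
$$\cV_i=R[t]e_{i+1}\oplus\cdots\oplus R[t]e_{i+m}\qquad(i\in\Z).$$
Then $\cV_i\subset\cV_{i+1}$ and $\cV_{i-m}=u\cV_i$. In the symplectic case we also have $\cV_i^\perp=\cV_{-i}$, where $\cL^\perp=\{y\mid\langle\cL,y\rangle\subset R[t]\}$.

A {\em type} is a non-empty subset $J\subset\Z$ with $J+m=J$, and with $J=-J$ in the symplectic case. Fix integers $n_-\le0<n_+$ and put $n=n_+-n_-$.

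\begin{definition}\label{model}
For a type $J$, let $M^J(R)$ be the set of families $(\cL_i)_{i\in J}$ of $R[t]$-modules $t^{n_+}\cV_i\subset\cL_i\subset t^{n_-}\cV_i$ such that
\begin{itemize}
\item $\cL_i\subset\cL_j$ for $i\le j$, and $\cL_{i-m}=u\cL_i$;
\item the $R$-modules $t^{n_-}\cV_i/\cL_i$ are projective, of rank independent of $i$;
\item in the symplectic case, $\cL_i^\perp=t^{-n_--n_+}\cL_{-i}$.
\end{itemize}
\end{definition}

Each $M^J$ is a projective $S$-scheme, being closed in a finite disjoint union of products of Grassmannians. The scheme $M=M^\Z$ is the scheme $M_{n_\pm}$ of \cite[\S\S2.1, 2.5]{HN}. The scheme $\Grass=M^{m\Z}$ classifies single lattices $\cL_0$, and is a closed subscheme of the affine Grassmannian of $G$ over $S$. Forgetting lattices gives proper maps $\pi^J:M\to M^J$.

\subsection{The generic fibres}

\begin{lemma}\label{generic}
The maps $\pi^J_\eta$ are isomorphisms. Thus every $M^J$ has generic fibre $\Grass_\eta$.
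\end{lemma}

\begin{proof}
If $R$ is an $F$-algebra, then $u$ is invertible modulo $t^n$. The inclusions therefore identify all the modules $t^{n_-}\cV_i/t^{n_+}\cV_i$ with one another. The images of the $\cL_i$ in this module are nested direct factors of equal rank, so they coincide. A point of $M^J(R)$ is thus a single $t$-stable direct factor, equal to its own orthogonal in the symplectic case. This description does not involve $J$.
\end{proof}

We recall the Schubert cells of the affine Grassmannian, which are defined over $\Z$ (see \cite[\S4.3]{RS}). The smooth group scheme $K_n:R\mapsto G(R[t]/t^n)$ acts on $\Grass$. Its orbits $O_\lambda=K_n\,t^\lambda\cV_0$ are indexed by the set $\Lambda$ of coweights
$$n_+\ge\lambda_1\ge\cdots\ge\lambda_m\ge n_-,$$
subject to $\lambda_j+\lambda_{j'}=n_++n_-$ in the symplectic case. Every dominant coweight belongs to $\Lambda$ for suitable $n_\pm$. The orbit $O_\lambda$ is locally closed in $\Grass$, and smooth over $S$ of relative dimension $d_\lambda=2\langle\rho,\lambda\rangle$. Its geometric points are the lattices with elementary divisors $t^{\lambda_1},\dots,t^{\lambda_m}$.

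For a field $E$ over $\cO$, let $\cA_{\lambda,E}$ be the intermediate extension to $\Grass_E$ of the sheaf $\Ql[d_\lambda](d_\lambda/2)$ on $O_{\lambda,E}$. By Lemma \ref{generic}, we may regard $\cA_{\lambda,\eta}$ as a complex on any $M^J_\eta$.

\subsection{The special fibres}\label{special}

Over $k$ we have $u=t$, and after $t$-adic completion the $\cV_i$ form the standard lattice chain in $k(\!(t)\!)^m$. Let $P_J$ be the parahoric subgroup of $G_k=G(k(\!(t)\!))$ which fixes $\cV_i$ for all $i\in J$. The rule $g\mapsto(g\cV_i)_{i\in J}$ identifies $M^J(k)$ with a finite subset of $G_k/P_J$, and $\pi^J$ with the natural projection. Here $I=P_\Z$ is the Iwahori subgroup, and $K=P_{m\Z}=G(k[[t]])$.

Let $\cH$ be the algebra of compactly supported $I$-bi-invariant functions $G_k\to\Ql$, where $I$ has measure $1$. We write $\II_X$ for the characteristic function of a set $X$. Put $r=1$ in the linear case and $r=d$ in the symplectic case, and define $\omega\in G(\cO[t,u^{-1}])$ by $\omega e_j=e_{j+r}$. Then $\omega\cV_i=\cV_{i+r}$. The image of $\omega$ in $G_k$ normalizes $I$, and generates the group of length zero elements of the extended affine Weyl group.

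By \cite{IM}, the algebra $\cH$ is generated by $\II_{\omega I}^{\pm1}$ and the $\II_{IwI}$, with $w$ a simple affine reflection. For such $w$, the group $I\cup IwI$ is one of the $P_J$. Hence {\em $\cH$ is generated by $\II_{\omega I}^{\pm1}$ and the functions $\II_{P_J}$}.

\section{Traces on nearby cycles}

Let $\Gamma=\mathrm{Gal}(\bar F/F)$, with $\bar F$ a separable closure, and let $\sigma\in\Gamma$ be any lift of the geometric Frobenius. An $\ell$-adic representation $V$ of $\Gamma$ has a stable filtration such that inertia acts on $\mathrm{gr}\,V$ through a finite group $\Delta$. By definition, $\Tr^{ss}(\mathrm{Fr}_q,V)$ is the trace of $\sigma$ on $(\mathrm{gr}\,V)^\Delta$. Lift each $\delta\in\Delta$ to an element $\dot\delta$ of the inertia group. The projector onto the invariants then gives
\begin{equation}\label{average}
\Tr^{ss}(\mathrm{Fr}_q,V)=\frac1{|\Delta|}\sum_{\delta\in\Delta}\Tr(\sigma\dot\delta,V).
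\end{equation}
Each $\sigma\dot\delta$ is again a lift of Frobenius. So it is enough to compute ordinary traces, for an arbitrary $\sigma$, which we now fix.

For a separated $S$-scheme $X$ of finite type and $C\in D^b_c(X_\eta,\Ql)$, put
$$\tau^X_C(x)=\sum_i(-1)^i\,\Tr\bigl(\sigma,\mathrm H^i(\RPsi^X(C)_x)\bigr),\qquad x\in X(k).$$

\begin{lemma}\label{rules}
Let $f:X\to Y$ be a morphism of such schemes.
\begin{enumerate}
\item[(a)] If $f$ is smooth at $x\in X(k)$, then $\tau^X_{f^*C}(x)=\tau^Y_C(f(x))$ for every $C$ on $Y_\eta$.
\item[(b)] If $f$ is proper and $y\in Y(k)$, then $\tau^Y_{\mathrm Rf_*C}(y)=\sum_{x\in X(k),\,f(x)=y}\tau^X_C(x)$ for every $C$ on $X_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nearby cycles commute $\Gamma$-equivariantly with smooth pull-back and with proper push-forward \cite{Deligne}. The first fact gives (a). The action of $\sigma$ makes $\RPsi^X(C)$ a Weil complex on $X_{\bar s}$, so (b) follows from the second fact and the usual Grothendieck-Lefschetz formula.
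\end{proof}

\section{Statement of the main result}

\subsection{The trace functions}

For $\lambda\in\Lambda$, let $\tau^J_\lambda$ be the function $\tau^X_C$ with $X=M^J$ and $C=\cA_{\lambda,\eta}$. We extend it by zero to $G_k/P_J$ and view it as a function on $G_k$. We write $\tau_\lambda$ for $\tau_\lambda^\Z$.

Let $V_\lambda$ be the irreducible representation of the dual group with highest weight $\lambda$. Its character is $\chi_\lambda=\sum_\nu m_\lambda(\nu)[\nu]\in\Ql[X_*(T)]$. Bernstein's functions are
$$z_\lambda=\sum_{\nu\in W\lambda}\Theta_\nu,\qquad
\Theta_\nu=q^{-\langle\rho,\nu\rangle}\,\II_{It^{\nu_1}I}*\II_{It^{\nu_2}I}^{-1},$$
where $\nu=\nu_1-\nu_2$ with $\nu_1$ and $\nu_2$ dominant.

\begin{theorem}\label{main}
For all $n_\pm$, all $\lambda\in\Lambda$ and every lift $\sigma$ of Frobenius,
$$\tau_\lambda=(-1)^{d_\lambda}\sum_{\lambda'\le\lambda}m_\lambda(\lambda')\,z_{\lambda'},$$
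where $\lambda'$ runs over dominant coweights.
\end{theorem}

The right-hand side does not depend on $\sigma$, so the Main Theorem follows by (\ref{average}).

Multiplying all lattices by $t^{-n_-}$ replaces $(n_-,n_+)$ by $(0,n)$ and $\lambda$ by $\lambda-(n_-,\dots,n_-)$. It translates both sides of the formula by the same central element of $G_k$. {\em From now on we assume $n_-=0$ and $n_+=n$.}

\subsection{Reduction to two propositions}

We quote two classical theorems. Both concern a group over a single field, and involve no degeneration. Let $\Sat$ denote the Satake transform of $K$-bi-invariant functions.

\begin{theorem}[Bernstein]\label{bernstein}
The $z_\lambda$, for $\lambda$ dominant, form a basis of the center of $\cH$, and $\Sat(z_\lambda*\II_K)=\sum_{\nu\in W\lambda}[\nu]$.
\end{theorem}

See \cite[\S8]{Lusztig} and \cite[\S\S1.7, 2.3, 4]{HKP}. In the language of \cite{HKP}, the formula is immediate from the definitions. The standard generator $v$ of the universal unramified principal series satisfies $v*\Theta_\nu=[\nu]\cdot v$, and $\Sat$ is defined by $v*h=\Sat(h)\cdot(v*\II_K)$. One takes $h=z_\lambda*\II_K$.

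\begin{theorem}[Lusztig, Kato]\label{lusztig}
{\rm(a)} The Frobenius trace function of $\cA_{\lambda,s}$ has Satake transform $(-1)^{d_\lambda}\chi_\lambda$.

{\rm(b)} Let $E$ be $\bar k$ or $\bar F$. Every $K_n$-equivariant perverse sheaf on $\Grass_E$ is a direct sum of sheaves $\cA_{\mu,E}$, and $\dim\mathrm H^*(\Grass_E,\cA_{\mu,E})=\dim V_\mu$.
\end{theorem}

Part (a) is proved in \cite{Lusztig,Kato}. Part (b) goes back to the same computation of intersection cohomology \cite[\S11]{Lusztig}. It is stated over any separably closed field in \cite[Prop.~3.1 and Thm.~0.1]{Richarz1}. We make no use of the tensor structure on these sheaves.

By Theorem \ref{bernstein}, the map $z\mapsto\Sat(z*\II_K)$ is injective on the center of $\cH$, and it sends the right-hand side of Theorem \ref{main} to $(-1)^{d_\lambda}\chi_\lambda$. In view of Theorem \ref{lusztig}(a), Theorem \ref{main} results from the next two statements.

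\begin{proposition}\label{central}
The function $\tau_\lambda$ is a central element of $\cH$.
\end{proposition}

\begin{proposition}\label{spherical}
The function $\tau_\lambda*\II_K$ is the Frobenius trace function of $\cA_{\lambda,s}$.
\end{proposition}

Section 5 proves Proposition \ref{spherical}. Sections 6 and 7 establish two symmetries of the trace functions, and section 8 deduces Proposition \ref{central} from them.

\section{Proof of Proposition \ref{spherical}}

\subsection{Change of level}

Right convolution with $\II_{P_J}$ is summation over the fibres of $G_k/I\to G_k/P_J$. The map $\pi^J$ is proper, and it is an isomorphism over $\eta$. So Lemma \ref{rules}(b) gives, for every type $J$,
\begin{equation}\label{level}
\tau_\lambda*\II_{P_J}=\tau^J_\lambda .
\end{equation}
Taking $J=m\Z$, we are reduced to showing that $\Psi=\RPsi^{\Grass}(\cA_{\lambda,\eta})$ is $\Gamma$-equivariantly isomorphic to $\cA_{\lambda,\bar s}$.

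\subsection{A count of dimensions}

The complex $\Psi$ is perverse \cite[\S4]{Illusie}. It is $K_n$-equivariant, because the action and the projection $K_n\times_S\Grass\to\Grass$ are both smooth. By Theorem \ref{lusztig}(b), it is a direct sum of sheaves $\cA_{\mu,\bar s}$.

Choose an open subscheme $U\subset\Grass$ which contains $O_\lambda$ as a closed subscheme. Since $O_\lambda$ is smooth over $S$, the restriction of $\Psi$ to $U_{\bar s}$ is the sheaf $\Ql[d_\lambda](d_\lambda/2)$ on $O_{\lambda,\bar s}$, with its natural action of $\Gamma$. Hence $\cA_{\lambda,\bar s}$ is one of the summands. Since $\Grass$ is proper over $S$, we have
$$\dim\mathrm H^*(\Grass_{\bar s},\Psi)=\dim\mathrm H^*(\Grass_{\bar\eta},\cA_{\lambda,\bar\eta})=\dim V_\lambda .$$
Each summand $\cA_{\mu,\bar s}$ contributes $\dim V_\mu>0$ to the left-hand side. So there is no other summand, and $\Psi\simeq\cA_{\lambda,\bar s}$.

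A morphism between intermediate extensions from $O_{\lambda,\bar s}$ is determined by its restriction to $O_{\lambda,\bar s}$. There our isomorphism is a scalar, and the two actions of $\Gamma$ agree. The isomorphism is therefore $\Gamma$-equivariant. \qed

\section{Invariance under parahoric subgroups}

\begin{lemma}\label{invariance}
The function $\tau^J_\lambda$ is left $P_J$-invariant; in particular $\tau_\lambda\in\cH$. Moreover, $\tau_\lambda(\omega g\omega^{-1})=\tau_\lambda(g)$ for all $g\in G_k$.
\end{lemma}

\begin{proof}
An $S$-automorphism of $M^J$ which preserves $O_{\lambda,\eta}$ also preserves $\cA_{\lambda,\eta}$. By Lemma \ref{rules}(a), it preserves $\tau^J_\lambda$. We construct enough automorphisms of this kind.

Put $A=\cO[[t]]$. Every $\gamma\in P_J$ lifts to an element $\tilde\gamma\in G(A[u^{-1}])$ which fixes $\cV_i\otimes_{\cO[t]}A$ for all $i\in J$. Indeed, $P_J$ is generated by $I$ and by the images of some monomial matrices in $G(\Z[t,t^{-1}])$. By the Iwahori factorization, an element of $I$ lifts to an element of $G(A)$ which is upper triangular modulo $u$. A monomial matrix is lifted by substituting $u$ for $t$.

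The element $\tilde\gamma$ acts on the modules $\cV_i/t^n\cV_i$ for $i\in J$, and in the symplectic case it preserves their pairings up to a unit. So it acts on $M^J$. On $M^J(k)$ it is left translation by $\gamma$. On the generic fibre it acts through its image in
$$G(A[u^{-1}]/t^n)=G(F[t]/t^n)=K_n(F),$$
so it preserves $O_{\lambda,\eta}$. This proves the first assertion.

For the second, use the automorphism $(\cL_i)\mapsto(\omega\cL_{i-r})$ of $M$. On $M(k)$ it is $gI\mapsto\omega g\omega^{-1}I$. On the generic fibre it acts through the image of $\omega$ in $K_n(F)$.
\end{proof}

\section{Inversion}

The map $g\mapsto t^ng^{-1}$ is not defined on $G_k/I$, so it cannot come from an automorphism of $M$. We realize it by a correspondence
$$M\xleftarrow{\ p_1\ }\tilde M\xrightarrow{\ p_2\ }M .$$

\subsection{The inversion diagram}

Let $\cL_\bullet\in M(R)$. In the symplectic case put $(x,y)=t^{-n}\langle x,y\rangle$, so that $(\cL_i,\cL_{-i})\subset R[t]$. For an ideal $\mathfrak b\subset R[t]$, a {\em frame of $\cL_\bullet$ modulo $\mathfrak b$} is a family of $R[t]$-linear isomorphisms
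$$\beta_i:\cV_i/\mathfrak b\cV_i\longrightarrow\cL_i/\mathfrak b\cL_i\qquad(i\in\Z)$$
with the following properties:
\begin{itemize}
\item they commute with the maps induced by the inclusions, and with those induced by the isomorphisms $u:\cV_i\to\cV_{i-m}$ and $u:\cL_i\to\cL_{i-m}$;
\item in the symplectic case, $(\beta_ix,\beta_{-i}y)\equiv\langle x,y\rangle\pmod{\mathfrak b}$.
\end{itemize}

Let $\tilde M(R)$ be the set of pairs $(\cL_\bullet,\beta)$, where $\cL_\bullet\in M(R)$ and $\beta$ is a frame of $\cL_\bullet$ modulo $t^n$. The module $\cL_i/t^n\cL_i$ is an extension of $\cL_i/t^n\cV_i$ by $t^n\cV_i/t^n\cL_i\simeq\cV_i/\cL_i$, so it defines a vector bundle on $M$. By periodicity, $\beta$ amounts to finitely many isomorphisms of vector bundles, subject to closed conditions. Thus $\tilde M$ is a scheme, affine and of finite type over $M$.

We set $p_1(\cL_\bullet,\beta)=\cL_\bullet$ and $p_2(\cL_\bullet,\beta)=\cL'_\bullet$, where $\cL'_i$ is defined by the exact sequence
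\begin{equation}\label{second}
0\longrightarrow\cL'_i\longrightarrow\cV_i\xrightarrow{\ \beta_i\ }\cL_i/t^n\cV_i\longrightarrow0 .
\end{equation}
Let us check that $\cL'_\bullet\in M(R)$. The inclusion $t^n\cV_i\subset\cL'_i$ and the first two conditions of Definition \ref{model} are clear from (\ref{second}). The third condition says that $\cL'_{-i}$ is the orthogonal of $\cL'_i$ for the pairing $\cV_i\times\cV_{-i}\to R[t]/t^n$. Transported by $\beta$, it says that an element $y\in\cL_{-i}$ satisfies $(t^n\cV_i,y)\subset t^nR[t]$ exactly when $y\in t^n\cV_{-i}$. This holds because $\cV_i^\perp=\cV_{-i}$.

\subsection{Lifting of frames}

In this subsection, $R$ is a local Artinian $\cO$-algebra with residue field $k$. Then $B=R[[t]]$ is a local ring, and $u$ is a unit of $R(\!(t)\!)$. We replace $\cV_i$ and $\cL_i$ by their $t$-adic completions, which are finitely generated $B$-submodules of $R(\!(t)\!)^m$. Frames modulo an ideal of $B$ are defined as before, and the frames modulo $t^n$ are unchanged.

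A frame modulo $0$ is simply called a {\em frame}. It is the same as an element $g\in G(R(\!(t)\!))$ with $g\cV_\bullet=\cL_\bullet$, having multiplier $t^n$ in the symplectic case. Reducing it modulo $t^n$ gives a point $[g]\in\tilde M(R)$, and by (\ref{second}),
\begin{equation}\label{projections}
p_1[g]=g\cV_\bullet,\qquad p_2[g]=g^\dagger\cV_\bullet,\qquad\text{where }g^\dagger=t^ng^{-1}.
\end{equation}
In particular $g^\dagger$ is a frame of the point $p_2[g]$ of $M(R)$. Note that $g^{\dagger\dagger}=g$.

\begin{lemma}\label{frames}
Let $\cL_\bullet\in M(R)$ and let $\mathfrak b$ be a proper ideal of $B$. Every frame $\beta$ of $\cL_\bullet$ modulo $\mathfrak b$ lifts to a frame.
\end{lemma}

\begin{proof}
{\em Linear case.} For $1\le j\le m$, choose a lift $v_j\in\cL_{j-m}$ of $\beta_{j-m}(e_j)$, and define a matrix $g$ by $ge_j=v_j$. By periodicity, $ge_j\in\cL_{j-m}$ lifts $\beta_{j-m}(e_j)$ for all $j\in\Z$. So $g$ maps $\cV_i$ into $\cL_i$ and induces $\beta_i$. Nakayama's lemma gives $g\cV_i=\cL_i$. In particular $g$ is surjective on $R(\!(t)\!)^m$, hence invertible.

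{\em Symplectic case.} The same argument applies, once the lifts are chosen so that $(v_i,v_j)=\langle e_i,e_j\rangle$. For any choice of lifts, and $h\ne j$ in $\{1,\dots,m\}$, we claim that
\begin{equation}\label{correction}
(v_j,v_{h'})\,v_h\in\mathfrak b\cL_{j-m}.
\end{equation}
Note that $\langle e_j,e_{h'}\rangle=0$. If $h<j$, the pairing on $\cL_0$ gives $(v_j,v_{h'})\in\mathfrak b$, and we have $v_h\in\cL_{j-m}$. If $h>j$, then $u^{-1}v_j\in\cL_j$ and $v_{h'}\in\cL_{1-h}\subset\cL_{-j}$. Hence $(u^{-1}v_j,v_{h'})\in\mathfrak b$, and we have $uv_h\in\cL_{-m}\subset\cL_{j-m}$. This proves the claim.

Now apply the Gram-Schmidt process. For $h=1,\dots,d$ in turn, divide $v_{h'}$ by the unit $(v_h,v_{h'})\in1+\mathfrak b$, and then replace each $v_j$ with $h<j<h'$ by
$$v_j-(v_j,v_{h'})\,v_h+(v_j,v_h)\,v_{h'} .$$
This vector is orthogonal to $v_h$ and $v_{h'}$. By (\ref{correction}), applied to $h$ and to $h'$, it is still a lift of $\beta_{j-m}(e_j)$. After $d$ steps we have $(v_i,v_j)=\langle e_i,e_j\rangle$ for all $i,j$.
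\end{proof}

\begin{lemma}\label{smooth}
The maps $p_1$ and $p_2$ are smooth at every point of $\tilde M(k)$.
\end{lemma}

\begin{proof}
By \cite[17.14.2]{EGA}, it suffices to check the lifting property for surjections $R\to\bar R=R/\mathfrak a$ of local Artinian $\cO$-algebras with residue field $k$. By Lemma \ref{frames} with $\mathfrak b=(t^n)$, any point of $\tilde M(\bar R)$ has the form $[\bar g]$ for a frame $\bar g$.

Suppose that $\cL_\bullet\in M(R)$ lifts $p_1[\bar g]$. Since $\cV_i/\cL_i$ is flat over $R$, the chain $p_1[\bar g]$ consists of the modules $\cL_i/\mathfrak a\cL_i$. So $\bar g$ is a frame of $\cL_\bullet$ modulo $\mathfrak aB$. By Lemma \ref{frames} it lifts to a frame $g$ of $\cL_\bullet$. Then $[g]$ lifts $[\bar g]$, and $p_1[g]=\cL_\bullet$.

Suppose instead that $\cL_\bullet$ lifts $p_2[\bar g]$. In the same way, $\bar g^\dagger$ lifts to a frame $h$ of $\cL_\bullet$. Then $[h^\dagger]$ lifts $[\bar g]$, and $p_2[h^\dagger]=\cL_\bullet$ by (\ref{projections}).
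\end{proof}

\subsection{The inversion formula}

For $\lambda\in\Lambda$, put $\lambda^\dagger=(n-\lambda_m,\dots,n-\lambda_1)$. This defines an involution of $\Lambda$, and $d_{\lambda^\dagger}=d_\lambda$.

\begin{lemma}\label{inversion}
For all $g\in G_k$, we have $\tau_\lambda(g)=\tau_{\lambda^\dagger}(t^ng^{-1})$.
\end{lemma}

\begin{proof}
Both sides vanish unless $gI$ or $t^ng^{-1}I$ lies in $M(k)$. By symmetry we may assume that $gI\in M(k)$. In the symplectic case, the multiplier of $g$ then lies in $t^nk[[t]]^\times$. We make it equal to $t^n$ by multiplying $g$ on the right by an element of $T(k[[t]])$. This changes neither side, as both functions lie in $\cH$. So we may assume that $g$ is a frame.

By Lemma \ref{smooth}, the point $[g]$ has a connected open neighbourhood $U\subset\tilde M$ on which $p_1$ and $p_2$ are smooth. We restrict both maps to $U$. By (\ref{second}) we have $\cV_0/\cL'_0\simeq\cL_0/t^n\cV_0$. So at a geometric point, $\cL_0$ has elementary divisors $t^{\lambda_j}$ if and only if $\cL'_0$ has elementary divisors $t^{n-\lambda_j}$. The two smooth subschemes $p_1^{-1}(O_{\lambda,\eta})$ and $p_2^{-1}(O_{\lambda^\dagger,\eta})$ of $U_\eta$ are therefore equal; call this subscheme $Z$.

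Intermediate extension commutes with smooth pull-back, up to the shift by the relative dimension \cite[\S4.2]{BBD}. Hence $p_1^*\cA_{\lambda,\eta}$ and $p_2^*\cA_{\lambda^\dagger,\eta}$ are both the intersection complex of the closure of $Z$ in $U_\eta$, normalized to be $\Ql[d_\lambda](d_\lambda/2)$ on $Z$. (Both are zero if $Z$ is empty.) Lemma \ref{rules}(a) at the point $[g]$ gives $\tau_\lambda(p_1[g])=\tau_{\lambda^\dagger}(p_2[g])$. By (\ref{projections}), this is the required formula.
\end{proof}

\section{Proof of Proposition \ref{central}}

By Lemma \ref{invariance}, the function $\tau_\lambda$ lies in $\cH$ and commutes with $\II_{\omega I}$. By subsection \ref{special}, it remains to show that it commutes with the idempotent $\varepsilon=[P_J:I]^{-1}\,\II_{P_J}$, for every type $J$.

By (\ref{level}) and Lemma \ref{invariance}, the function $\tau_\lambda*\varepsilon$ is left $P_J$-invariant. Thus $f=\tau_\lambda$ satisfies
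\begin{equation}\label{half}
f*\varepsilon=\varepsilon*f*\varepsilon ,
\end{equation}
and so does $f=\tau_{\lambda^\dagger}$. Write $f^\vee(g)=f(g^{-1})$. By Lemma \ref{inversion}, the function $\tau_\lambda^\vee$ is a translate of $\tau_{\lambda^\dagger}$ by a central element of $G_k$. Hence $f=\tau_\lambda^\vee$ satisfies (\ref{half}) as well.

The map $f\mapsto f^\vee$ is an anti-automorphism of $\cH$ which fixes $\varepsilon$. Applying it to (\ref{half}) for $\tau_\lambda^\vee$, and then using (\ref{half}) for $\tau_\lambda$, we obtain
$$\varepsilon*\tau_\lambda=\varepsilon*\tau_\lambda*\varepsilon=\tau_\lambda*\varepsilon .$$
This proves Proposition \ref{central}, and with it Theorem \ref{main} and the Main Theorem. \qed

\bigskip
\noindent{\small Numbered references to \cite{GH,HKP,HN,HR2,Richarz1} follow the arXiv versions.}

\begin{thebibliography}{99}

\bibitem{AGLR}
J.~Ansch\"utz, I.~Gleason, J.~Louren\c co, T.~Richarz. On the $p$-adic theory of local models. arXiv:2201.01234.

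\bibitem{BBD}
A.~Beilinson, J.~Bernstein, P.~Deligne. Faisceaux pervers. {\em Ast\'erisque} 100 (1982).

\bibitem{Deligne}
P.~Deligne. Le formalisme des cycles \'evanescents. SGA 7 II, Exp.~XIII, LNM 340, Springer 1973.

\bibitem{Gaitsgory}
D.~Gaitsgory. Construction of central elements in the affine Hecke algebra via nearby cycles. {\em Invent. Math.} 144 (2001), 253--280.

\bibitem{GH}
U.~G\"ortz, T.~Haines. The Jordan-H\"older series for nearby cycles on some Shimura varieties and affine flag varieties. {\em J. Reine Angew. Math.} 609 (2007). arXiv:math/0402143.

\bibitem{EGA}
A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie. {\em Publ. Math. IH\'ES} 32 (1967).

\bibitem{Haines}
T.~Haines. Test functions for Shimura varieties: the Drinfeld case. {\em Duke Math. J.} 106 (2001).

\bibitem{HKP}
T.~Haines, R.~Kottwitz, A.~Prasad. Iwahori-Hecke algebras. {\em J. Ramanujan Math. Soc.} 25 (2010). arXiv:math/0309168.

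\bibitem{HN}
T.~Haines, B.C.~Ng\^o. Nearby cycles for local models of some Shimura varieties. {\em Compositio Math.} 133 (2002). arXiv:math/0103047.

\bibitem{HR1}
T.~Haines, T.~Richarz. The test function conjecture for parahoric local models. {\em J. Amer. Math. Soc.} 34 (2021). arXiv:1801.07094.

\bibitem{HR2}
T.~Haines, T.~Richarz. The test function conjecture for local models of Weil-restricted groups. {\em Compositio Math.} 156 (2020). arXiv:1805.07081.

\bibitem{Illusie}
L.~Illusie. Autour du th\'eor\`eme de monodromie locale. {\em Ast\'erisque} 223 (1994), 9--57.

\bibitem{IM}
N.~Iwahori, H.~Matsumoto. On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups. {\em Publ. Math. IH\'ES} 25 (1965), 5--48.

\bibitem{Kato}
S.-I.~Kato. Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula. {\em Invent. Math.} 66 (1982), 461--468.

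\bibitem{Lusztig}
G.~Lusztig. Singularities, character formulas, and a $q$-analog of weight multiplicities. {\em Ast\'erisque} 101--102 (1983).

\bibitem{PZ}
G.~Pappas, X.~Zhu. Local models of Shimura varieties and a conjecture of Kottwitz. {\em Invent. Math.} 194 (2013). arXiv:1110.5588.

\bibitem{Rapoport}
M.~Rapoport. On the bad reduction of Shimura varieties. In {\em Automorphic forms, Shimura varieties and $L$-functions} II, Academic Press 1990, 253--321.

\bibitem{RZ}
M.~Rapoport, Th.~Zink. {\em Period spaces for $p$-divisible groups}. Annals of Math. Studies 141, Princeton Univ. Press 1996.

\bibitem{Richarz1}
T.~Richarz. A new approach to the geometric Satake equivalence. {\em Doc. Math.} 19 (2014). arXiv:1207.5314.

\bibitem{Richarz2}
T.~Richarz. Affine Grassmannians and geometric Satake equivalences. {\em Int. Math. Res. Not.} (2016). arXiv:1311.1008.

\bibitem{RS}
T.~Richarz, J.~Scholbach. The intersection motive of the moduli stack of shtukas. {\em Forum Math. Sigma} 8 (2020).

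\bibitem{Rostami}
S.~Rostami. Kottwitz's nearby cycles conjecture for a class of unitary Shimura varieties. {\em Selecta Math.} 23 (2017). arXiv:1112.0074.

\bibitem{Zhu}
X.~Zhu. Affine Grassmannians and the geometric Satake in mixed characteristic. {\em Ann. of Math.} 185 (2017). arXiv:1407.8519.

\end{thebibliography}

\end{document}
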